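\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Mp}{M_{\rm Pl}}

\begin{document}

\title{On Unobstructed K\"ahler Limits in Type IIA Orientifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pure K\"ahler limits of Type IIA orientifolds at fixed four-dimensional dilaton have recently been argued to be absent from the quantum moduli space. We show that this fails in general and identify the geometry that protects them. If the M-theory lift is a $G_2$ manifold with a Calabi--Yau neck, the type IV limit stretches the neck. We prove an estimate, uniform in its length, by which each order of the derivative expansion changes the background and the moduli space metric by a bounded relative amount. An independent five-dimensional argument gives the same result and covers all orientifolds with local tadpole cancellation. The limit lies at infinite distance and has a tower of long-lived Kaluza--Klein gravitons. In one model a discrete R-symmetry forces the superpotential to vanish exactly, so that the limit lies in a 247-dimensional space of Minkowski vacua. By standard dualities the same space contains limits of type II and III. Conversely, a type IV limit within the supergravity regime requires a neck.
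\end{abstract}

\maketitle

\section{Introduction}

With four supercharges, an infinite distance limit of the classical moduli space need not survive quantisation. For complex structure limits of Type IIB orientifolds and F-theory, Refs.~\cite{KMWW1,KMWW2} found corrections that grow along the limit and invalidate the classical description. Kaufmann, Weigand and Wiesner~\cite{KWW} extended this analysis to Type IIA orientifolds of a Calabi--Yau threefold $\hat V$. They study \emph{pure K\"ahler limits}, in which K\"ahler moduli $s^i$ diverge while the moduli $s^K$, which contain the complex structure and the 4d dilaton, stay fixed. In the parent ${\cal N}=2$ theory these are emergent string limits (type II) or decompactifications to six (type III) or five (type IV) dimensions~\cite{CGV,LLW}. Ref.~\cite{KWW} concludes that after orientifolding all of them are removed, for any involution, and that control requires $s^K\gtrsim s^i$. Its evidence is that a candidate EFT string~\cite{LMMV} is stuck along the M-theory circle and that the D0-brane tower appears to be lost. The growing correction itself is inferred rather than computed.

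This leaves open whether such a correction is present in a given model, and what decides this. Here we bound the corrections directly, and find that the universal statement must be replaced by a geometric criterion:
\begin{enumerate}
\item If the M-theory lift consists of two asymptotically cylindrical $G_2$ manifolds joined along $\hat V$, the pure type IV limit is unobstructed to all orders in the eleven-dimensional Planck length. The same holds for every orientifold with local tadpole cancellation, which is the main class considered in~\cite{KWW}.
\item There is a model whose superpotential vanishes non-perturbatively. Its exact moduli space contains pure K\"ahler limits of type IV and, given standard dualities, of type II and III.
\item Conversely, a limit with the classical type IV tower that stays in the supergravity regime must develop a Calabi--Yau neck.
\end{enumerate}

Several ingredients are known. The classical geometry of stretched $G_2$ manifolds is due to Kovalev and Nordstr\"om~\cite{Kovalev,Nordstrom,KN}. Langlais~\cite{Langlais} analysed their low spectrum and related it to the Distance Conjecture~\cite{OV}. Becker, Robbins and Witten~\cite{BRW} solved the corrected supersymmetry conditions order by order on a \emph{fixed} $G_2$ manifold. Antoniadis and Bachas~\cite{AB} observed in Type I theory that local tadpole cancellation removes corrections that grow with a transverse radius. None of these works controls the corrections to a $G_2$ compactification uniformly along the limit, which is the point at issue in~\cite{KWW}.

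Section~\ref{sec:setup} describes the limits. In Section~\ref{sec:orders} we take the form of the corrected equations from~\cite{BRW} and prove uniform bounds on their solution. Section~\ref{sec:5d} reaches the same conclusion by effective field theory, without this input, and identifies the tower and the EFT string. Section~\ref{sec:exact} gives the exact example, and Section~\ref{sec:converse} the converse. We conclude in Section~\ref{sec:concl}.

\section{K\"ahler limits as stretched $G_2$ manifolds}\label{sec:setup}

Let $\hat J$ and $\hat\Omega$ be the K\"ahler form and the holomorphic three-form of $\hat V$, and $\tilde\sigma$ the anti-holomorphic involution. The chiral moduli of the M-theory lift are the periods of $\Phi+\ii C_3$, where $\Phi$ is the $G_2$ three-form. We set $G_4=0$. Lengths are measured in units of the size $r$ of $\hat V$ in the eleven-dimensional metric, and
\begin{equation}
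\epsilon=\ell_{11}/r\,,\qquad e^{-2\phi_4}\sim\epsilon^{-6}\,.
\end{equation}
A pure K\"ahler limit is therefore taken at fixed $\epsilon$, which we choose small.

Let $M_\pm$ be smooth torsion-free $G_2$ manifolds with one end each, exponentially asymptotic to the two ends of the cylinder $\hat V\times\mathbb R$ with
\begin{equation}
\Phi_\infty={\rm Re}\,\hat\Omega+\hat J\wedge\dd y\,.
\end{equation}
Truncating and joining them gives a compact manifold $X_T$, made of a neck $\hat V\times[-T,T]$ and two caps of fixed size. We assume $b_1(X_T)=0$. Gluing theory provides two facts~\cite{Kovalev,Nordstrom,Langlais}.

First, for all large $T$ there is a torsion-free $G_2$ structure $\Phi_T$ on $X_T$, and these form a smooth path in moduli space. On compact subsets of $M_\pm$ they converge, with all derivatives, to the given structures. On the neck,
\begin{equation}\label{eq:decay}
|\nabla^k(\Phi_T-\Phi_\infty)|\le c_k\,e^{-\delta(T-|y|)}\,,\qquad\delta>0\,.
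\end{equation}
Thus the curvature, its derivatives and the inverse injectivity radius are bounded independently of $T$. Also $\Vol(X_T)=2T\,\Vol(\hat V)+O(1)$, and the diameter is $2T+O(1)$.

Second, the periods are affine in $T$:
\begin{equation}\label{eq:ray}
[\Phi_T]=\rho+T\beta\,,\qquad T\beta=[h]\,,\quad h=\chi(y)\,\hat J\wedge\dd y\,.
\end{equation}
Here $\chi$ is supported in the neck and has integral $2T$. We take it to have uniformly bounded derivatives and to equal $1+O(1/T)$ for $|y|\le T-1$.

The class $\beta$ vanishes on every three-cycle in $M_\pm$. Hence all $s^K$ are constant, as are the moduli localised in the caps. Cycles that cross the neck along a curve $C_i\subset\hat V$ have $s^i\simeq 2T\epsilon^{-3}\int_{C_i}\hat J$. Since $\hat J^3>0$, the ray $T\to\infty$ is a pure K\"ahler limit of type IV, with $s^i/s^K\to\infty$.

There are examples with and without O6-planes.

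(A) An orientifold with local tadpole cancellation lifts to~\cite{KM}
\begin{equation}\label{eq:quot}
X_T=\big(\hat V\times\mathbb R/4T\mathbb Z\big)/(\tilde\sigma,\;y\mapsto2T-y)\,.
\end{equation}
If $\tilde\sigma$ acts freely~\cite{VW,HLS}, this is smooth and of the above form. Otherwise it has $A_1$ singularities along the O6-locus at $y=\pm T$, and we treat it in Section~\ref{sec:5d}.

(B) Joyce's manifold with $(b_2,b_3)=(12,43)$~\cite{Joyce} is smooth and has holonomy $G_2$. It is the lift of an orientifold, with O6-planes and D6-branes, of a threefold with $h^{1,1}=h^{2,1}=19$~\cite{KM}. Kovalev and Nordstr\"om~\cite{KN} proved that it can be pulled apart along this threefold into two manifolds $M_\pm$ as above.

\section{Corrections to all orders}\label{sec:orders}

Small curvature alone does not protect a limit, because small corrections can accumulate along the neck. This happens in Ho\v{r}ava--Witten theory~\cite{WittenCY}, the analogy drawn in~\cite{KWW}. We now show that it does not happen on a smooth $X_T$.

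The physical input is the following form of the derivative expansion~\cite{BRW}.\footnote{The off-shell argument of~\cite{BRW} omits the massive spin-two multiplets, and its authors do not regard it as fully justified. This is one reason for the independent derivation in Section~\ref{sec:5d}.} The superpotential is not renormalised, and the F-terms impose $\dd\Phi=0$ on a corrected three-form. The D-terms say that $\Phi$ is critical, within its cohomology class, for a functional
\begin{equation}\label{eq:V}
\cV[\Phi]=\int\cL\,,\qquad\cL={\rm vol}_\Phi+\sum_{n\ge1}\epsilon^n\cL_n[\Phi]\,.
\end{equation}
Each $\cL_n$ is a local covariant expression in $\Phi$ and finitely many derivatives. We need no further information about the $\cL_n$. Writing $\delta\cV=\frac13\int\delta\Phi\wedge\Psi$, so that $\Psi=\star_\Phi\Phi+O(\epsilon)$, the equations are
\begin{equation}\label{eq:susy}
\dd\Phi=0\,,\qquad\dd\Psi[\Phi]=0\,.
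\end{equation}
As in the classical theory~\cite{BW}, the K\"ahler potential is $K=-3\log F$, where $F=\sum_n\epsilon^nF_n$ is the critical value of $\cV$.

We will prove three statements about these formal power series. Every coefficient of the solution is bounded uniformly in $T$. Every coefficient of the moduli space metric is bounded by a $T$-independent multiple of the classical metric. Finally, coefficient by coefficient,
\begin{equation}\label{eq:main}
\lim_{T\to\infty}T^2\,\partial_T^2K=3\,.
\end{equation}

The key is an estimate for the $L^2$-orthogonal projection $P$ onto exact three-forms on $X_T$. For all large $T$, all three-forms $\zeta$ and all $k\ge1$,
\begin{equation}\label{eq:key}
\|P\zeta\|_{C^{k,1/2}}\le c_k\,\|\zeta\|_{C^{k,1/2}}\,,
\end{equation}
with $c_k$ independent of $T$. This does not follow from a bound on the Green's operator, whose norm grows at least like $T^2$. We prove it in Section~\ref{sec:proof}.

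\subsection{The corrected background}

To obtain derivatives with respect to $T$ at the same time, we add a second formal parameter $\lambda$ and set
\begin{equation}
\Phi=\Phi_T+\lambda h+\sum_{m+n>0}\lambda^m\epsilon^n\,u_{mn}\,,
\end{equation}
with $u_{mn}$ exact. By \eqref{eq:ray}, $[\Phi]=\rho+(1+\lambda)T\beta$. From now on $\star$ and the projections $\pi_1,\pi_7,\pi_{27}$ refer to $\Phi_T$. The linearisation of $\Phi\mapsto\star_\Phi\Phi$ is $\star\mathsf J$, where $\mathsf J=\frac43\pi_1+\pi_7-\pi_{27}$~\cite{Joyce}. The coefficient of $\lambda^m\epsilon^n$ in $\Psi$ is therefore
\begin{equation}
\Psi_{mn}=\star\mathsf Ju_{mn}+\xi_{mn}\,.
\end{equation}
Here $\xi_{mn}$ is a polynomial in $\Phi_T$, its curvature, $h$, the lower-order $u$'s and their covariant derivatives. We claim that
\begin{equation}\label{eq:sol}
u_{mn}=P\star\xi_{mn}
\end{equation}
solves $\dd\Psi_{mn}=0$. This is the induction of~\cite{BRW}, written so that only $P$ appears.

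Diffeomorphism invariance of $\cV$ and $\dd\Phi=0$ give $\int\iota_v\Phi\wedge\dd\Psi=0$ for all vector fields $v$. Suppose the lower orders are solved, and apply this identity with $u_{mn}$ set to zero. It gives $\int\iota_v\Phi_T\wedge\dd\xi_{mn}=0$. The forms $\iota_v\Phi_T$ span $\Lambda^2_7$, so $\dd^\dagger\star\xi_{mn}$ lies in $\Lambda^2_{14}$.

Now let $u$ be given by \eqref{eq:sol}. Then $u=\dd\eta$ with $\eta=\Delta^{-1}\dd^\dagger\star\xi_{mn}$. This $\eta$ is coclosed, and it lies in $\Lambda^2_{14}$ because $\Delta$ preserves types. Forms in $\Lambda^2_{14}$ obey $\eta\wedge\star\Phi_T=0$ and $\eta\wedge\Phi_T=\pm\star\eta$. Applying $\dd$ gives $u\wedge\star\Phi_T=0$ and $u\wedge\Phi_T=0$. Hence $u$ is of type $27$ and $\mathsf Ju=-u$. It follows that $\Psi_{mn}=\star(1-P)\star\xi_{mn}$, which is closed. This proves the claim.

If the lower-order $u$'s are uniformly bounded in every $C^k$ norm, so is $\xi_{mn}$. By \eqref{eq:key} and induction on $m+n$,
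\begin{equation}\label{eq:ubound}
\|u_{mn}\|_{C^k}\le c_{mnk}\qquad\text{for all large }T\,.
\end{equation}
No order of the expansion accumulates along the neck. The reason is that the source in \eqref{eq:susy} is always the derivative of a bounded form. In Ho\v{r}ava--Witten theory the source is instead a flux that is non-trivial in $H^4(\hat V)$.

\subsection{The corrected K\"ahler potential}

On exact forms, the kernel of $\dd\star\mathsf J$ consists of the Lie derivatives of $\Phi_T$~\cite{Hitchin}. The solution is thus unique up to formal diffeomorphisms, and each $F_n$ is a well-defined smooth function on the classical moduli space. The coefficient of $\lambda^m\epsilon^n$ in $\cV$ is $T^m\partial_T^mF_n/m!$. By \eqref{eq:ubound} it is the integral of a bounded density. Therefore
\begin{equation}\label{eq:Abound}
\cA_n\equiv F_n/T\,,\qquad|\partial_\tau^m\cA_n|\le c_{mn}\,,\qquad\tau=\log T\,.
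\end{equation}
To obtain \eqref{eq:main} we show that $\partial_\tau\cA_n\to0$. Set $\lambda=0$ and write $\Phi=\Phi_T+u$ with $u=\sum_n\epsilon^nu_{0n}$.

Consider a sequence of slices of the neck with $T-|y|\to\infty$. By \eqref{eq:ubound}, along a subsequence the $u_{0n}$ converge to bounded forms on $\hat V\times\mathbb R$. These limits are independent of $y$. Indeed, if this holds at lower orders, it holds for $\xi_{0n}$. Then $\partial_yu_{0n}$ is bounded, closed and coclosed. In an expansion in eigenforms of $\hat V$, the modes of a harmonic form are exponential or linear in $y$, so a bounded one is independent of $y$. Thus $u_{0n}$ is linear in $y$ and bounded, hence constant in $y$.

We have $T\partial_TF=\frac13\int h\wedge\Psi$. Also $\int u\wedge\Psi=0$, since $u$ is exact and $\Psi$ is closed. So
\begin{equation}\label{eq:defect}
F-T\partial_TF=\int_{X_T}\Big(\cL-\tfrac13(h+u)\wedge\Psi\Big)\,.
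\end{equation}
In any of the limits just described, $h=\hat J\wedge\dd y$ and $u=u^{(3)}+u^{(2)}\wedge\dd y$, with $u^{(3)}$ exact on $\hat V$. We make $y$ periodic and evaluate the integral in \eqref{eq:defect} on $\hat V\times S^1$. The term $u^{(3)}\wedge\Psi$ drops out, because the $\dd y$ component of $\Psi$ is closed on $\hat V$. Next, rescaling $\dd y$ in $\Phi$ by a constant rescales $\cV$ by the same constant, by covariance. Differentiating this relation gives
\begin{equation}
\int_{\hat V\times S^1}\cL=\frac13\int_{\hat V\times S^1}(\hat J+u^{(2)})\wedge\dd y\wedge\Psi\,.
\end{equation}
Hence at each order the integrand of \eqref{eq:defect}, integrated over a slice, tends to zero as $T-|y|\to\infty$. It is bounded everywhere, so \eqref{eq:defect} is $o(T)$. This says that $\partial_\tau\cA_n\to0$.

Since $\partial_\tau^3\cA_n$ is bounded, Taylor's theorem gives $\partial_\tau^2\cA_n\to0$ as well. With $\cA=\sum_n\epsilon^n\cA_n$ and $\cA_0\to2\Vol(\hat V)>0$, we find
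\begin{equation}
T^2\partial_T^2K=3-3(\partial_\tau^2-\partial_\tau)\log\cA\;\longrightarrow\;3\,,
\end{equation}
which is \eqref{eq:main}.

For the other directions in moduli space, replace $h$ by any harmonic three-form and work to first order in $\lambda$. By local elliptic estimates, the Sobolev norms of $h$ are bounded by $c\|h\|_{L^2}$, and $P$ is bounded on each Sobolev space, uniformly in $T$. The source $\xi_{1n}$ is linear in $h$ and the lower $u_{1n'}$, with bounded coefficients. Induction gives $\|\Psi_{1n}\|_{L^2}\le c_n\|h\|_{L^2}$. From $\partial_\lambda F=\frac13\int h\wedge\Psi$ we then get
\begin{equation}
|\partial_\lambda F_n|\le c_n\sqrt T\,\|h\|_{L^2}\,,\qquad|\partial_\lambda^2F_n|\le c_n\|h\|^2_{L^2}\,.
\end{equation}
Every coefficient of $\partial_\lambda^2K$ is thus bounded by a constant times $\|h\|_{L^2}^2/\Vol(X_T)$, which is its classical value.

\subsection{Proof of the uniform estimate}\label{sec:proof}

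The proof of \eqref{eq:key} is a blow-up argument of a kind common in gluing theory, combined with flux conservation along the neck. The form $u=P\zeta$ satisfies $\dd u=0$ and $\dd^\dagger u=\dd^\dagger\zeta$. Interior Schauder estimates for $\dd+\dd^\dagger$ give, uniformly in $T$,
\begin{equation}\label{eq:schauder}
\|u\|_{C^{k,1/2}}\le c_k\big(\|\zeta\|_{C^{k,1/2}}+\|u\|_{C^0}\big)\,.
\end{equation}
It therefore suffices to show that $\|u\|_{C^0}\le c\|\zeta\|_{C^{1,1/2}}$ for large $T$. If this fails, there are $T_j\to\infty$ and $u_j=P\zeta_j$ with $\|u_j\|_{C^0}=1$ and $\|\zeta_j\|_{C^{1,1/2}}\to0$.

The four-form $\star(u_j-\zeta_j)$ is closed. Its restriction to a slice of the neck defines a class $\theta_j\in H^4(\hat V)$, independent of $y$. As $P$ is an orthogonal projection,
\begin{equation}
\|u_j-\zeta_j\|^2_{L^2}\le\|\zeta_j\|^2_{L^2}\le c\,T_j\,\|\zeta_j\|_{C^0}^2\,.
\end{equation}
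The neck has length $2T_j$, so on some slice the $L^2$ norm of $u_j-\zeta_j$ is at most $c\|\zeta_j\|_{C^0}$. Hence $\theta_j\to0$.

Choose points at which $|u_j|=1$. Along a subsequence, they either move infinitely far from both caps or stay within bounded distance of one. By \eqref{eq:schauder}, a further subsequence of the $u_j$ converges in $C^1_{\rm loc}$ around these points. The limit $u\neq0$ is a bounded, closed and coclosed form on $\hat V\times\mathbb R$ or on $M_\pm$. It is exact, since all its periods vanish. Moreover $\star u$ restricts to the zero class on $\hat V$, since $\theta_j\to0$.

On the cylinder, $u=u^{(3)}+u^{(2)}\wedge\dd y$ with both forms harmonic on $\hat V$. Exactness gives $u^{(3)}=0$, and the condition on $\star u$ gives $u^{(2)}=0$. On $M_\pm$ we use asymptotically cylindrical Hodge theory, as summarised in Section 3.3 of~\cite{Nordstrom}. A bounded harmonic form is asymptotic to such a $u^{(3)}+u^{(2)}\wedge\dd y$, and those with $u^{(2)}=0$ map isomorphically to $H^3(M_\pm)$. The condition on $\star u$ again gives $u^{(2)}=0$, so exactness forces $u=0$. Both cases contradict $u\ne0$, which proves \eqref{eq:key}.

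\section{The five-dimensional description}\label{sec:5d}

The functional \eqref{eq:V} does not include loops of light fields or instantons, and it requires $X_T$ to be smooth. Effective field theory covers these cases.

\subsection{Absence of running}

Below the scale $1/r$, the neck is described by the 5d theory of M-theory on $\hat V$, on an interval of length $L\propto T$. This theory has eight supercharges, so a potential can arise only from a gauging. The gauging is set by the quantised class of $G_4$ on $\hat V$, which is zero. The bulk therefore has no potential, exactly.

Each cap contributes a boundary action with four supercharges, independent of $T$ up to exponentially small terms. For the singular quotients \eqref{eq:quot}, it includes 7d $SU(2)$ gauge theory reduced on the O6-locus. The gauge coupling is set by the volume of that locus and does not depend on $T$.

A boundary tension would have to come from F- or D-terms. Perturbatively, holomorphy and the shift symmetries of $C_3$ forbid a superpotential for the moduli~\cite{BRW}. Fayet--Iliopoulos terms are odd under the 4d parity that also reverses $C_3$. So the vacuum remains supersymmetric. For a metric $e^{2A(y)}\dd x^2+\dd y^2$ and 5d scalars $\phi^I(y)$, the gravitino variation along $x^\mu$ and the $yy$ Einstein equation read
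\begin{equation}
A'\,\gamma_\mu\gamma_y\,\varepsilon=0\,,\qquad12A'^2=G_{IJ}\,\phi'^I\phi'^J\,.
\end{equation}
Thus $A$ and all scalars are constant in the bulk. This flat vacuum also solves the higher-derivative equations.

The bulk then contributes to $e^{-K/3}$ in proportion to $L$, and the boundary actions contribute at order $L^0$. Loops of massless 5d fields that stretch across the interval have relative size $(M_5L)^{-3}\sim\epsilon^9T^{-3}$, with $M_5$ the 5d Planck mass; see~\cite{RSS} for an explicit computation. Altogether,
\begin{equation}\label{eq:K5d}
K=-3\log T+K_0+O(1/T)\,,
\end{equation}
with $K_0$ independent of $T$, in agreement with \eqref{eq:main}. Instanton actions and gauge couplings associated with a cap have finite limits. The term growing with $s^i$ that Section V of~\cite{KWW} proposes for them is absent.

No instanton becomes unsuppressed either. On a smooth $X_T$, the monotonicity formula for minimal submanifolds gives a connected associative cycle of diameter $D$ a volume of at least $c(1+D)$, with $c>0$ independent of $T$. Its M2-brane action is thus $\gtrsim\epsilon^{-3}$, and $\gtrsim T\epsilon^{-3}$ if it crosses the neck. Instantons inside the neck correct the 5d hypermultiplet metric, and hence $K_0$.

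Instantons in the caps, or gaugino condensates, can generate an exponentially small superpotential $W$ with a finite limit as $T\to\infty$~\cite{HM}. If the caps carry no moduli, the resulting potential scales as $e^K\Mp^4\propto T^{-3}\Mp^4$. The masses it induces then stay below the Kaluza--Klein scale by a fixed, exponentially small factor. If the caps carry moduli, these must sit at a critical point of $W$. Otherwise their F-terms give a tension that matters at exponentially large $T$. This lifting of moduli is a separate issue from the obstruction of~\cite{KWW}, and in Section~\ref{sec:exact} it is absent altogether.

\subsection{Towers of light states and EFT strings}

Classically, the squared masses $m_n^2$ of the spin-two modes are the eigenvalues of the scalar Laplacian on $X_T$. Take the test functions $\cos[\pi k(y+T)/2T]$ for $k=0,\dots,n$, extended by constants over the caps. The min-max principle and \eqref{eq:decay} give, at fixed $n$,
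\begin{equation}\label{eq:tower}
m_n\le\frac{\pi n}{2T}\big(1+O(1/T)\big)\,.
\end{equation}
The bound $m_1\ge\pi/{\rm diam}$ for non-negative Ricci curvature~\cite{ZY} shows that this is sharp for $n=1$. Finer results are in~\cite{Langlais}. No isometry is needed. Since the corrected bulk is flat, the quantum spectrum is asymptotically $m_n=\pi n/L$.

By \eqref{eq:main} or \eqref{eq:K5d}, the canonical distance along the ray is $\Delta=\int(\frac12\partial_T^2K)^{1/2}\dd T\simeq\sqrt{3/2}\,\log T$. It diverges. With $\Mp^2\sim T\epsilon^{-9}$,
\begin{equation}
\frac{m_n}{\Mp}\sim n\,\epsilon^{9/2}\,T^{-3/2}\sim e^{-\sqrt{3/2}\,\Delta}\,,
\end{equation}
which is the rate for a decompactification to five dimensions.

These states are neither BPS nor stable, but they are long-lived. Their wavefunctions spread over the whole neck, so they couple with gravitational strength. At fixed $n$ the number of open channels stays bounded. Hence
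\begin{equation}
\Gamma_n/m_n\lesssim m_n^2/\Mp^2\propto T^{-3}\to0\,.
\end{equation}
On the covering circle of \eqref{eq:quot}, a cosine is the \emph{superposition} of momenta $n$ and $-n$. It is a one-particle state, built from a D0-brane bound state and its image. The tachyonic D0-$\overline{\rm D0}$ pair of~\cite{KWW} is a different state, so its instability does not remove the tower.

The EFT string is present as well. In \eqref{eq:quot}, let $[\hat J]$ be proportional to a smooth ample divisor $\hat D$. For every $|y|<T$, the cycle $\hat D\times\{y\}$ is coassociative, and its Poincar\'e dual is proportional to $\beta$. It has $b^2_+=2h^{2,0}(\hat D)+1$ deformations~\cite{McLean}, one of which is the motion along $y$. An M5-brane on it is the 5d supergravity string of~\cite{MSW}, with $c_R=6(h^{2,0}(\hat D)+1)$.

This string has twice the charge of the stuck string in Section IV of~\cite{KWW}, and so induces the same limit. Ref.~\cite{KWW} sets such brane-image pairs aside as a sublocus in the moduli space of an irreducible divisor. However, by McLean's theorem they fill an open set in the moduli space of coassociative cycles. They can meet the stuck branch only at $y=\pm T$. A string in the middle of the neck cannot detect that branch in a time less than $T$, which diverges in the limit.

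\section{An exact quantum moduli space}\label{sec:exact}

\subsection{Vanishing of the superpotential}

Let $\hat V$ be a smooth Weierstrass model over $B=\mathbb P^1\times\mathbb P^1$, so that $(h^{1,1},h^{2,1})=(3,243)$. Write $\bar K$ for the anticanonical bundle of $B$. Then $\hat V$ is the double cover
\begin{equation}
p^2=z\,(x^3+fxz^2+gz^3)
\end{equation}
of the $\mathbb P^1$-bundle $Y=\mathbb P({\cal O}\oplus\bar K^2)$. The coordinates $z$, $x$ and $p$ take values in $\cH$, $\cH\otimes\bar K^2$ and $N=\cH^2\otimes\bar K^3$, where $\cH$ is the relative hyperplane bundle.

The antipodal map on both factors of $B$ lifts to all these bundles. For generic real $f$ and $g$, it defines a free anti-holomorphic involution $\tilde\sigma$ of a smooth $\hat V$. It acts as $-1$ on $H^2(\hat V)$. The quotient \eqref{eq:quot} therefore has
\begin{equation}
b_2=0\,,\qquad b_3=3+244=247\,.
\end{equation}
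Models of this kind go back to Vafa and Witten~\cite{VW}. Misra~\cite{Misra} argued from mirror symmetry that worldsheet instantons give no superpotential in one of them. We show that the full superpotential vanishes, using a discrete R-symmetry as in~\cite{BD,AW}.

Let $\kappa$ be the deck transformation $p\mapsto-p$. Its quotient $Y$ has $b_2=3$ and $b_3=0$. Hence $\kappa^*=+1$ on $H^2(\hat V)$ and $\kappa^*=-1$ on $H^3(\hat V)$. The map
\begin{equation}
\iota=(\kappa,\;y\mapsto-y)
\end{equation}
descends to an orientation-reversing isometry of $X_T$, for all values of the moduli. It obeys $\iota^*\Phi=-\Phi$ and acts as $-1$ on all of $H^3(X_T)=H^3_+(\hat V)\oplus H^2(\hat V)\wedge\dd y$. Combined with $C_3\mapsto-\iota^*C_3$, it is a symmetry of M-theory that fixes all 247 chiral moduli. An orientation-reversing symmetry is an R-symmetry under which $W$ changes sign~\cite{AW}. Therefore
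\begin{equation}\label{eq:W0}
W\equiv0\,.
\end{equation}

This argument would fail if, at the quantum level, $\iota$ had to shift the axions by half a period. M-theory is defined on ${\rm Pin}^+$ manifolds, where $2G_4$ must be a twisted integral lift of $w_4$~\cite{WittenFlux,FH}. An invariant flat $C_3$ exists, and no shift is needed, if the mapping torus $Z$ of $\iota$ has $w_4(Z)=0$. We now check this.

Let $a\in H^1(Z;\mathbb Z_2)$ be pulled back from the circle of the mapping torus, and let $b$ classify the double cover defined by $\tilde\sigma$. Then $a^2=0$. Also $b^3=0$, since $b$ is pulled back from $\mathbb{RP}^2$. A complex line bundle $E$ with a lift of $\tilde\sigma$ descends to a real plane bundle with
\begin{equation}
w(E)=1+b+e(E)\,,
\end{equation}
where $e$, the twisted Euler class modulo two, is additive under tensor products. Each $T\mathbb P^1$ has $w=(1+b)^3$, so $e=b^2$. It follows that $e(\bar K)=0$ and $e(N)=0$. Moreover $e(\cH)^2=0$, because $(z,x)$ is an invariant section of $\cH\oplus\cH\bar K^2$ without zeros. The relative Euler sequence gives
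\begin{equation}
w(TY)=\frac{(1+b)^6\,(1+b+e(\cH))^2}{1+b}=(1+b)^7\,.
\end{equation}
Now $T\hat V\oplus N^2\cong TY\oplus N$, and $\kappa$ acts by $-1$ on the summand $N$ only. That summand thus contributes $(1+a)(1+a+b)$. The $y$-direction is odd under both involutions and contributes $1+a+b$. Hence
\begin{equation}
\begin{aligned}
w(TZ)&=\frac{(1+b)^7\,(1+a)(1+a+b)^2}{1+b}\\
&=(1+a)(1+b)^8=1+a\,.
\end{aligned}
\end{equation}
So $w_2(Z)=w_4(Z)=0$, as required.

The 4d spectrum offers an independent check. The symmetry is a $\mathbb Z_4$ R-symmetry, whose anomaly is valued in $\mathbb Z_{16}$ and is detected on $\mathbb{RP}^5$~\cite{GEM}. A Weyl fermion of charge $\pm1$ contributes $\pm1$. The gravitino has charge $+1$ and couples to $T\mathbb{RP}^5-2=6\ell-3$, where the tautological line bundle $\ell$ reverses the sign. It contributes $-9$. The modulini have charge $-1$ and contribute $-247$. The total is $-256\equiv0$ modulo $16$.

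As $b_2=0$, there are no D-terms either. The model thus has a 247-dimensional space of exact supersymmetric Minkowski vacua. By Sections~\ref{sec:orders} and~\ref{sec:5d}, every ray in the interior of the K\"ahler cone is a pure type IV limit at infinite distance in this space.

\subsection{Limits of type II and III}

The same model has classical limits of the other two types. They leave the regime of eleven-dimensional supergravity, so \eqref{eq:key} does not apply. We treat them using fibrewise duality, which we assume.

In the type II limit one $\mathbb P^1\subset B$ grows. It is the base of a K3 fibration, and $\tilde\sigma$ acts freely on it. By~\cite{VW}, the dual is a perturbative heterotic string on a free quotient of ${\rm K3}\times T^2$, with the growing modulus as its dilaton $S$. The limit is weak heterotic coupling at fixed worldsheet CFT, where $K=-\log(S+\bar S)+K_0+O(1/S)$. It lies at infinite distance, and its tower is that of the heterotic string.

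In the type III limit all of $B$ grows. The dual is the 6d F-theory vacuum on $\hat V$~\cite{Vafa}, compactified on $T^2/\mathbb Z_2$ with fixed shape and growing area. The involution acts freely on $B$, so the background is locally the exact 6d vacuum. Corrections that distinguish it from its parent are localised at the four corners, or come from loops at the Kaluza--Klein scale. Supersymmetry allows the 6d scalars to vary at most holomorphically. Logarithmic running would thus need a monodromy around a corner beyond the $\mathbb Z_2$, which is quantised and absent. These corrections are therefore suppressed by the inverse area, up to logarithms, and the decompactification to six dimensions survives.

\section{Comparison to obstructed limits}\label{sec:converse}

Within the supergravity regime, a neck is also necessary. Consider compact torsion-free $G_2$ manifolds $X_j$ with uniformly bounded curvature and inverse injectivity radius. Suppose they have the classical type IV scaling $m_1/\Mp\lesssim\Vol^{-3/2}$, that is,
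\begin{equation}
\Vol(X_j)\to\infty\,,\qquad m_1(X_j)\le c/\Vol(X_j)\,.
\end{equation}
We claim that a subsequence, based at suitable points, converges to $\mathbb R\times Y_6$, with $Y_6$ compact and of holonomy contained in $SU(3)$.

By~\cite{ZY}, the diameter obeys $D_j\ge\pi\Vol(X_j)/c$. Take a minimising geodesic of length $D_j$, and let $d$ be the distance from one endpoint. Among the shells $k\le d<k+1$ with integer $k\in[D_j/3,2D_j/3]$, one has volume bounded independently of $j$. Base $X_j$ at the point of the geodesic with $d=k$. A subsequence converges smoothly to a complete $G_2$ manifold that contains a line. This splits as $\mathbb R\times Y_6$~\cite{CG}.

The functions $d-k$ converge to a 1-Lipschitz function that equals the coordinate $y$ on the line. Comparing with points far along the line in both directions shows that it equals $y$ everywhere. The bound on the shell then gives $\Vol(Y_6)<\infty$, and bounded geometry makes $Y_6$ compact. The parallel tensors $\Phi$ and $\partial_y$ give it a parallel $SU(3)$ structure, which proves the claim.

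A scaling argument shows where the hierarchy $s^K\gtrsim s^i$ of~\cite{KWW} does arise. To first order, the backreaction of the sources is governed by a function $H$ on $\hat V$ with
\begin{equation}
\nabla^2H\propto g_{\rm IIA}\Big(\sum_aN_a\,\delta_{{\rm D6}_a}-4\,\delta_{\rm O6}\Big)\,.
\end{equation}
Rescale the string-frame metric by $t$, at fixed 4d dilaton and fixed brane loci. Then $g_{\rm IIA}\propto t^{3/2}$ and $H\propto t$. Unless the source vanishes, the expansion around the Calabi--Yau background fails at $s^i\sim s^K$.

Example (B) avoids this although its D6-branes are displaced from the O6-planes. The holomorphic open string moduli are the relative displacements multiplied by $t$. Holding them fixed drives the branes onto the O6-planes, so the tadpole cancels locally in the limit.

\section{Conclusions}\label{sec:concl}

We have found that quantum obstructions to pure K\"ahler limits depend on the model:
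\begin{enumerate}
\item Type IV limits survive in perturbation theory whenever the lift can be pulled apart along $\hat V$, in particular for local tadpole cancellation. They lie at infinite distance, with a long-lived Kaluza--Klein tower. In the supergravity regime a Calabi--Yau neck is necessary for such a limit.
\item In the model of Section~\ref{sec:exact} the superpotential vanishes exactly, and the type IV limit lies in an exact moduli space of ${\cal N}=1$ vacua. This is a counterexample to the general claim of~\cite{KWW}. Granting standard dualities, the same model contradicts it for types II and III.
\end{enumerate}

The bounds of Section~\ref{sec:orders} hold order by order, and we make no claim about convergence of the series. We have not shown that the superpotential vanishes in any model with O6-planes. Nor do our results conflict with the threshold corrections computed for specific models in~\cite{KMWW1,KMWW2}. For D6-brane configurations that are not connected to local tadpole cancellation, such as chiral ones, an obstruction may well be present. Deciding this now amounts, in the supergravity regime, to asking whether their lifts can develop a neck.

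\end{document}
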